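\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrel{\cdots}}
\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}

\begin{document}

\title[Coxeter $5$-polytopes with nine facets]{Classifying compact hyperbolic Coxeter five-dimensional polytopes with nine facets by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof that there are exactly $51$ compact hyperbolic Coxeter five-dimensional polytopes with nine facets. The computer enumeration of combinatorial types and Gram matrices is replaced by a study of three-dimensional faces.
\end{abstract}
\maketitle

\section{Introduction}

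A convex polytope in a space of constant curvature is a \emph{Coxeter polytope} if each of its dihedral angles is $\pi/m$ for an integer $m\ge2$. These polytopes are the fundamental chambers of discrete reflection groups. The spherical and Euclidean ones were determined by Coxeter \cite{Co}. Compact hyperbolic ones exist only in dimensions $d\le29$ \cite{V1}, and no classification is known for $d\ge4$.

More is known when there are few facets. Lann\'er \cite{La} found the compact simplices. Kaplinskaja \cite{Ka} and Esselmann \cite{Es} treated $d+2$ facets, and Tumarkin \cite{Tu} completed the case of $d+3$ facets. For $d+4$ facets, Felikson and Tumarkin \cite{FT3} settled $d\ge7$, and Mcleod \cite{Mc} recently settled $d=6$. The cases $d=4,5$ are due to Ma and Zheng and, independently, to Burcroff. We reprove their result in dimension five.

\begin{theorem}[\cite{MZ,Bu}]\label{main}
Up to isometry, there are exactly $51$ compact hyperbolic Coxeter $5$-polytopes with $9$ facets.
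\end{theorem}

The earlier proofs start from a computer-generated list of combinatorial types. Ma and Zheng search $109$ types, some with more than $10^5$ candidate matrices and some requiring weeks of computation. Burcroff extracts the types from a database of planar point sets and finishes with computer algebra. Mcleod's program recovers the same list by another exhaustive search.

The proof below is a case analysis that can be checked with a pocket calculator. It needs no such list. A multiple edge in a Lann\'er subdiagram of order three defines a $3$-face with at most six facets, so this face has one of four shapes. We show that it can be taken to be a tetrahedron, which leads to ten polytopes. If there is no such edge, the polytope is glued from truncated simplices, in one of $41$ ways.

Besides classical theory we use two published results, Theorems \ref{FT} and \ref{Al}. The first is also an input of all the earlier proofs, and its own proof uses some computer-generated lists. The second excludes a single combinatorial type. Nothing from \cite{MZ,Bu,Mc} is used.

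Several of our tools have earlier sources. The study of a face through the good and bad neighbours of its diagram is due to Felikson and Tumarkin \cite{FT1,FT2,FT3}, following Borcherds and Allcock \cite{All}. Our quantities $\s$ and $\rho$ are forms of Vinberg's local determinants \cite{V1}. Cutting off and gluing prisms goes back to \cite{Ka,Tu}, and truncated simplices were classified by Schlettwein \cite{Sc}. The diagrams in Lemma \ref{E} are Esselmann's \cite{Es}.

The paper is organized as follows. Section 2 contains preliminaries, and Section 3 introduces heavy edges. Section 4 excludes one kind of prism face. Section 5 treats tetrahedral faces, and Section 6 shows that one of them occurs whenever there is a heavy edge. Section 7 deals with diagrams without heavy edges. In Section 8 we construct and count the polytopes and compare the result with \cite{MZ}.

\section{Preliminary}

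\subsection{Coxeter diagrams and faces}
Let $P\subset\mathbb H^5$ be a compact Coxeter polytope with nine facets. The nodes of its diagram $\Sigma$ are the outer unit normals in $\mathbb R^{5,1}$. The \emph{weight} $-2\langle x,y\rangle$ is written $w_{xy}$ or $x_y$. If the facets meet at the angle $\pi/k$, the \emph{label} is $[xy]=k$ and the weight is $2\cos(\pi/k)$. With $\f=(1+\sqrt5)/2$, the weights for $k=2,\dots,10$ are
\[0,\ 1,\ \sqrt2,\ \f,\ \sqrt3,\ 1.802,\ 1.848,\ 1.879,\ 1.902.\]
Otherwise the weight exceeds $2$ and the edge is \emph{dotted}, written $x\dd y$. An edge is \emph{simple} if its label is $3$, and \emph{multiple} if its label is finite and at least $4$. We write $x\sim y$, and say that $x,y$ are \emph{joined}, if $w_{xy}>0$. Sets of nodes are written as words, such as $abx$, or as $J+x$ and $J-x$. The symbol $[k,l,\dots]$ denotes a path with these labels.

We use the following facts freely \cite{V2}. Elliptic subdiagrams $J$ correspond to faces $F(J)$ of codimension $|J|$. There are no parabolic subdiagrams. Hence the \emph{missing faces}, that is, the minimal sets of facets with empty intersection, are the Lann\'er subdiagrams. Two disjoint Lann\'er subdiagrams are joined. An elliptic diagram has no cycle and no node of valency four, and a component with a multiple edge is a path with only one such edge.

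An elliptic set of five nodes is a \emph{vertex}, and one of four nodes is a \emph{segment}. Exactly two nodes, its \emph{ends}, complete a segment to a vertex. Since the graph of $P$ is connected, no proper subset of $\Sigma$ \emph{closes up}, that is, bounds a compact polytope. A node $x\sim J$ is a \emph{good neighbour} of an elliptic set $J$ if $J+x$ is elliptic, and a \emph{bad neighbour} otherwise. The diagrams $H_4$ and $F_4$ have no good neighbours. Therefore \emph{a subdiagram $H_4$ or $F_4$ has exactly three neighbours, and the other two nodes form a dotted edge}.

A Lann\'er diagram of order three is called a \emph{triangle}, and it always has a multiple edge. Those of order four are numbered as follows, with unspecified edges simple:
\begin{itemize}
\item $T_1=[3,5,3]$ is the path $4,1,2,3$;
\item $T_2=[5,3,4]$ and $T_3=[5,3,5]$ are paths $1,2,3,4$;
\item $T_4$ is the star with centre $2$ and $[12]=5$;
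\item $Z_{kl}$ is the cycle $1,2,3,4$ with $[12]=k$, $[34]=l$, for $kl=43,44,53,54,55$.
\end{itemize}
Those of order five are $[5,3,3,k]$ with $k=3,4,5$, the branched diagram $[5,3,3^{1,1}]$, and the cycle with one label $4$. There are no larger ones.

We also recall some combinatorics \cite{Gr}. A simple $d$-polytope with $d+2$ facets is a product of two simplices, and its two missing faces partition its facets. A simple $3$-polytope with six facets is a cube or a twice truncated tetrahedron. The latter has missing triples, and two facets from such a triple meet in an edge whose end facets are disjoint.

Suppose the dotted edges form a graph with $k$ edges, valencies $d_x$, and $\tau$ cycles of length three. The Dehn--Sommerville relation $f_2=4f_1-10f_0+20$ for the dual of $P$ shows that there are $10+4k$ non-elliptic triples. Removing those with a dotted edge, we find that the number of triangles is
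\begin{equation}\label{count}
\ell=10-3k+\sum_x\binom{d_x}2-\tau .
\end{equation}

\begin{theorem}[{\cite[Theorem A]{FT1}, \cite[Main Theorem]{FT2}}]\label{FT}
A compact hyperbolic Coxeter $d$-polytope with at least $d+4$ facets has at least two pairs of disjoint facets.
\end{theorem}

\begin{theorem}[{\cite[Theorems A and B]{Ale}}]\label{Al}
No compact hyperbolic Coxeter polytope is combinatorially the product of a triangle and a $3$-cube.
\end{theorem}

\subsection{Projections}
Let $C_J$ be twice the Gram matrix of $J$. The entries of $C_J^{-1}$ are non-negative if $J$ is elliptic, and negative if $J$ is Lann\'er. For $x,y\notin J$ put
\[(x|y)_J=\tfrac12\Big|\sum_{i,j\in J}x_i\,(C_J^{-1})_{ij}\,y_j\Big|.\]
Up to sign, this is the product of the projections of $x$ and $y$ to the span of $J$. Put $\s_J(x)=(x|x)_J-1$ for elliptic $J$, and $\rho_J(x)=(x|x)_J$ for Lann\'er $J$. The number $\s_J(x)$ is non-decreasing in all weights. The decimals below are rounded values computed from these definitions.

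If $J$ is elliptic and orthogonal to a Lann\'er diagram $T$, then $\s_J(x)\le\rho_T(x)$. If also $|J|+|T|=6$, then $J+T$ is a basis, and
\begin{equation}\label{sr}
\s_J(x)=\rho_T(x),\qquad \tfrac12w_{xy}=(x|y)_T-(x|y)_J .
\end{equation}
For a vertex $V$ the space $V^\perp$ is a line, so
\begin{equation}\label{vx}
\big(\tfrac12w_{xy}+(x|y)_V\big)^2=\s_V(x)\,\s_V(y).
\end{equation}

Let $E$ be a segment with ends $u,v$ and length $d$. The projection of a bad neighbour $x$ to $E^\perp$ has non-positive products with $u$ and $v$, so it represents a \emph{point} of $F(E)$. The distance $h(x,e)$ from this point to the end $e$ satisfies
\begin{equation}\label{dist}
\sinh^2h(x,e)=\frac{\hat x_e^2}{4\s_E(x)},\qquad
\hat x_e=\frac{x_e+2(x|e)_E}{\sqrt{1-(e|e)_E}},\qquad
h(x,u)+h(x,v)=d .
\end{equation}
Moreover $\s_{E+e}(x)=\s_E(x)+\hat x_e^2/4=\s_E(x)\cosh^2h(x,e)$.

\subsection{Lann\'er diagrams of order five}
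A node $x$ \emph{covers} a node $j$ of a Lann\'er diagram $L$ if $L-j+x$ is elliptic. It \emph{fits} $L$ if it covers every node of $L$.

Let $|L|=5$, and let $\nu$ be a unit vector orthogonal to $L$. The other four nodes satisfy $\langle x,\nu\rangle^2=1+\rho_L(x)$. The sign of $\langle x,\nu\rangle$ divides them into the two \emph{sides} of $L$, and
\begin{equation}\label{sides}
\tfrac12w_{xy}=(x|y)_L\mp\sqrt{(1+\rho_L(x))(1+\rho_L(y))},
\end{equation}
with the upper sign for nodes on the same side. Thus \emph{nodes on opposite sides are dotted}. The segment $L-j$ is perpendicular to $\nu^\perp$, so \emph{each $j\in L$ is covered by exactly one node from each side}. A node is alone on its side exactly when it fits $L$, and we then call it a \emph{cap} of $L$.

A \emph{block} is a set of six nodes all of whose subsets of order four are elliptic. A block $D$ bounds a projective simplex, whose vertices outside $\mathbb H^5$ correspond to the Lann\'er diagrams $D-j$. Cut these vertices off by the pairwise disjoint hyperplanes $\nu^\perp$. All vertices of the remaining polytope lie in $P$, so it is contained in $P$. Hence each node outside $D$ lies \emph{beyond} exactly one such $D-j$, that is, on its side not containing $j$.

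\begin{lemma}\label{blocks}
The possible caps of $L$ are a node orthogonal to $L$, the last node of $[5,3,3,3,3]$ or $[5,3,3,3,4]$ when $L=[5,3,3,3]$, and one further node when $L$ is the cycle. The blocks with several Lann\'er subdiagrams are:
\begin{itemize}
\item $X_1=[5,3,3,3,5]$;
\item $X_2$, the graph $D_6$ with label $5$ at the end of its long arm;
\item $X_3$ and $X_4$, the graph $E_6$ with label $5$ at the end of one or both long arms.
\end{itemize}
\end{lemma}
\begin{proof}
In a connected block, a multiple edge either is the middle edge of an $F_4$ or joins a leaf to a node of valency two. In the first case the block is the Lann\'er cycle with a simple pendant edge at the node outside $F_4$. Otherwise the absence of parabolic subdiagrams makes the underlying graph $A_6$, $D_6$ or $E_6$, and allows a label $4$ only in $[5,3,3,3,4]$.
\end{proof}

\section{Heavy edges}

A multiple edge is \emph{heavy} if it lies in a triangle. From now on $S=ab$ is a heavy edge of label $m$, the letter $c$ denotes a node of $S$, and $\bar c$ is the other one. If $abx$ is a triangle, then
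\[\s_S(x)=\frac{x_a^2+x_b^2+w_{ab}x_ax_b}{4-w_{ab}^2}-1 .\]
We say that $x$ has type $(m;[xa],[xb])$, up to exchanging $a$ and $b$. It is \emph{plain} over $S$ if $[xa],[xb]\le3$. A plain node is joined to both $a$ and $b$ when $m\le6$, and an edge with a good neighbour has $m\le5$. Put $K=\mathbb Q(\sqrt2,\sqrt5)$.

\begin{lemma}\label{val}
Let $abx$ be a triangle and $\s=\s_S(x)$.
\begin{enumerate}
\item If $x$ is plain, then $\s=\frac1{4\sin^2(\pi/M)}-1$, where $M\ge7$ is $m$ or $2m$. The first values are $0.328$, $0.707$, $1.137$, $\f$, $2.150$. Only $0.707$ $(M=8)$ and $\f$ $(M=10)$ lie in $K$.
\item The values of $\s$ below $0.81$ are $0.309$, $0.328$, $0.447$, $0.5$, $0.623$, $0.707$, $0.766$, $0.809$. The non-plain types involved are $(5;4,2)$, with $\s=0.447$, and $(4;k,2)$, with $\s=\cos(2\pi/k)$.
\item If $x$ is not plain, its labels are at most $\max(m,5)$, and $\s<2.1$, then $\s$ is one of $0.309$ $(4;5,2)$, $0.447$ $(5;4,2)$, $0.894$ $(5;5,2)$, $1$ $(6;4,2)$, $1.5$ $(4;4,3)$, $\f$ $(6;5,2)$, $1.656$ $(7;4,2)$, $1.953$ $(4;5,3)$, $2$ $(6;6,2)$.
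\item If $g$ is a good neighbour of $S$, then $\s_{S+g}(x)>0.963$. If $x$ is plain and $x\not\sim g$, this number is $2.164$ for $m=4$ and $7.818$ for $m=5$.
\end{enumerate}
A node dotted to $a$ or $b$ has $\s_S>1$, and $\s_S>1.89$ if $m\ge5$.
\end{lemma}
\begin{proof}
Evaluate and use monotonicity. In (1), $\cos(2\pi/M)\in K$ forces $M\mid40$, and $K$ does not contain the cyclic quartic field $\mathbb Q(\cos(\pi/10))$.
\end{proof}

The face $F(S)$ has at most six facets. It is a tetrahedron if $S$ has three bad neighbours and a triangular prism if $S$ has two. If $S$ has one, it is a cube or a twice truncated tetrahedron. Two good neighbours of $S$ meet in $F(S)$ only if they form an $F_4$ with $S$.

\begin{lemma}\label{lift}
Let $N$ be a missing face of $F(S)$.
\begin{enumerate}
\item If $|N|=4$, then $N$ is a Lann\'er diagram orthogonal to $S$.
\item If $|N|=3$, then either $N+S$ is Lann\'er, or $N$ is a triangle whose multiple edges are orthogonal to $S$.
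\item If $|N|=2$ and $N$ is not dotted, then $N$ contains a good neighbour of $S$. Either $N+S$ is Lann\'er, or $N$ is a heavy edge in a triangle $N+c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some Lann\'er diagram lies between $N$ and $N+S$, and all edges from $N$ to $S$ are simple. This gives (3). In (2), if $N+c$ were Lann\'er, then $c$ would be a leaf attached to an edge of label $5$, and this edge would not be elliptic together with $S$. In (1), if $N$ were elliptic, then $N+S$ would be a block. Every other node would be dotted to $a$ or $b$, and $S$ would not be heavy. The orthogonality statements hold because a connected elliptic diagram has at most one multiple edge.
\end{proof}

\begin{lemma}\label{fit}
Let $x$ fit a triangle $L=pqr$ and be joined to each of its multiple edges.
\begin{enumerate}
\item The edges from $x$ to $L$ are simple. Either they go to both ends of $[4,5]$ or $[5,5]$, and $\rho_L(x)=3.22$ or $\f$. Or there is a single one, to a node $p$ on all multiple edges. Then $\rho_L(x)$ is $\f$ for $[4,5]$, $0.809$ for $[5,5]$, $0.530$ and $0.335$ for the cycles $(3,3,4)$ and $(3,3,5)$, and at most $0.25$ otherwise.
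\item Suppose also that $abx$ is a triangle with $S\perp L$, and that $v\sim L$, $v\not\sim S$. Then $L-s+x+v$ is non-elliptic for some $s\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The labels of $L$ are at most $5$, and (1) follows by inspection. Suppose (2) fails. Then $v$ can be joined to a multiple edge only if its label is $4$, and only at the node not joined to $x$. So the second case of (1) holds, and $x\not\sim v$ since otherwise there is a cycle. At the vertex $abqrv$, equation \eqref{vx} gives $4\s_S(x)\s_{qrv}(p)=1$. If $q\sim r$, then $\s_{qrv}(p)\ge0.957$ and $\s_S(x)<0.3$. Otherwise $L=[4,5]$, $\s_{qrv}(p)=0.321$ and $\s_S(x)=0.778$. Both contradict Lemma \ref{val}(2).
\end{proof}

\begin{lemma}\label{E}
Let $abx$ and $L=pqr$ be disjoint triangles. Suppose $v$ forms a vertex with any two nodes of the first and any two of the second. Then $v$ is orthogonal to both. Up to renaming and exchanging the triangles, $x$ is plain over $S=ab$, $S\perp L$, and one of the following holds.
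\begin{enumerate}
\item The only edge between the triangles is $xr$, of label $4$. The node $r$ is plain over $pq$, and $\s_{ab}(x)=\s_{pq}(r)=0.707$.
\item $\s_{ab}(x)=\f$, and $x$ is joined to the middle of $L=[4,5]$ or to both ends of $L=[5,5]$.
\end{enumerate}
The second equation of \eqref{sr} holds for $J=S$, $T=L$, this $x$, and any further node $y$. In particular, such a node is joined to both triangles or to neither.
\end{lemma}
\begin{proof}
Multiple edges of different triangles are orthogonal. Suppose first that we can choose multiple edges $S=ab$ and $S'=pq$ so that $xr$ is the only edge between the triangles. Put $\s=\s_S(x)$ and $\s'=\s_{S'}(r)$. A path $c,x,r,c'$ with $c'\in S'$ is elliptic. So $[xr]\le4$, one of $x,r$ is plain, and both are plain if $[xr]=4$.

Assume $v\sim abx$. Then $[xr]=3$, since $F_4$ has no good neighbours. If $v\sim x$, we get $D_5$, so $x,r$ are plain and $v$ has no other edge to the triangles. Equation \eqref{vx} reads $\s'(4\s+1)=1$, but the left side is $0.758$ or exceeds $1.2$. If $v$ is joined to $S$ but not to $x$ or $r$, then $1=4\s'\s_{S+v}(x)>1.19$. By symmetry, $v$ is orthogonal to both triangles. Now $w_{xr}^2=4\s\s'$, and Lemma \ref{val} leaves only (1).

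If no such choice exists, we may assume that $x$ is joined to every multiple edge of $L$, say $x\sim p$. Then $q,p,x,c$ is $B_4$ or $H_4$ for each $c\sim x$, so $x$ is plain and $v\not\sim x$. We have $S\perp L$, since $r\sim S$ would give a cycle $c,x,p,r$. If $v\sim L$, then $v\sim S$ by Lemma \ref{fit}(2), and we get a cycle $c,x,p,r,v$. So $v\perp L$ and $\s_{S+v}(x)=\rho_L(x)\in K$. Comparing Lemma \ref{fit}(1) with Lemma \ref{val}(1),(4) gives $v\not\sim S$ and (2).

In both cases $S+L$ spans $v^\perp$, which contains $x$. This proves the last assertions.
\end{proof}

\section{Split edges}

Call a heavy edge $S$ \emph{split} if $F(S)$ is a prism whose missing faces are a triangle and a dotted edge of $\Sigma$.

\begin{proposition}\label{split}
There are no split edges.
\end{proposition}

We first fix notation for any prism $F(S)$ whose missing triple is a triangle $L=pqr$. Let $u,v$ be its \emph{bases}, and let $x,y$ be the bad neighbours of $S$, with $abx$ a triangle. Let $S'=pq$ be a multiple edge of $L$, of label $m'$. The letters $e$ and $c'$ denote a base and a node of $S'$. We apply \eqref{dist} to the segment $E=S+S'$, whose ends are $u,v$. Since the sets $S+(L-s)+e$ are elliptic, we have:
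\begin{itemize}
\item[(P1)] No base is joined to both $S$ and $S'$. If a base is joined to $S$ and $L$, then $m=4$, $r$ is plain over $S'$, and the base has a simple edge to $r$ and no other edge to $L$.
\item[(P2)] If $r\sim S$, then no base is joined to $S+r$. Hence $u\dd v$, and some base is a good neighbour of $S'$. It follows that $m=4$ and that $r$ has simple edges to both $p$ and $q$.
\end{itemize}

Now let $S$ be split. The twelve segments $(L-s)+e+c$ are called \emph{cells}. One end of a cell is $\bar c$. The other is $x$ or $y$, and is said to \emph{cover} the cell.

\begin{lemma}\label{s1}
The node $x$ does not cover all six cells containing $b$.
\end{lemma}
\begin{proof}
Suppose that all the sets $(L-s)+e+b+x$ are elliptic. Put $\s=\s_S(x)$ and $\s'=\s_{S'}(r)$.

\emph{Case 1: $r\sim S$.} Call a base good if it is joined to $S'$. By (P2) and \eqref{dist}, $d=h_0$ or $2h_0$ according as one or two bases are good. Here $\sinh^2h_0=1.207$ and $h_0=0.95$ for $m'=4$, while $\sinh^2h_0=2.927$ for $m'=5$. The triangle $abx$ is joined to $uv$, so $x$ is joined to a base.

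If $x\sim S'$, then $x$, $S'$ and a good base $v$ form an $F_4$. So $[xu]=3$, the base $u$ is not good, and $\hat x_u=\hat x_v=1$. From $h(x,u)=h_0/2$ and $\s_E(x)=\s+\frac12$ we get $\s=0.530$, which is impossible.

If $x\not\sim S'$ and $x\sim r$, then $x$ is joined to no good base. So exactly one base is good, and $x$ is joined to the other with label at most $5$. Then \eqref{dist} gives $\s=0.414$, $\s=0.542$ or $\s<0.23$, all impossible.

Finally let $x\perp L$ and $r\sim c$. We have $0.707\le\s'\le\rho_{abx}(r)=1/(4\s_{\bar cx}(c))$. This forces $x\not\sim\bar c$ and $5\le[xc]\le8$, with $[xc]=5$ if $m'=5$. In particular $\rho_{abx}(r)\le\f$. A good base $e$ has a simple edge to $x$, since otherwise $\rho_{abx}(r)=\s_{S'+e}(r)\ge2.164$. The label $[xc]=6$ now gives a parabolic diagram. If $[xc]=5$, then $pqexc$ is Lann\'er, and $y$ must be alone on its side, so $y\dd r$. But then the diagram $xcrp$ of type $H_4$ has four neighbours $\bar c,q,e,y$. If $[xc]=7$ or $8$, then $h(x,e)=0.81$ or $0.76$ for a good base, while for another base it is $0$ or exceeds $0.56$. This contradicts the value of $d$.

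\emph{Case 2: $S\perp L$, and $x$ is joined to every multiple edge of $L$.} Some base is joined to $L$, and by Lemma \ref{fit}(2) every such base is joined to $S$. By (P1), $m=4$ and $L$ is the cycle $(3,3,m')$. Thus $\s\le\rho_L(x)\in\{0.530,0.335\}$. A base $e\perp L$ would satisfy $\s_{S+e}(x)=\rho_L(x)$. But the left side equals $\s$ or exceeds $0.55$, so this contradicts Lemma \ref{val}(2). Hence both bases are joined to $S$ and to $r$, and not to $x$.

The projections of $u,v$ to $S^\perp$ are therefore mirror images in the span of $L$. Pairing their sum with $x$ gives
\[(x|u)_S+(x|v)_S=2(x|u)_L\in\{1.207,\ 0.809\}.\]
However, $x$ has type $(4;5,2)$ or $(4;6,2)$, so the left side is $1.144$, $1.225$, or more than $1.38$.

\emph{Case 3: for some choice of $S'$, the only edge between the triangles is $xr$.} Suppose $[xr]\ge4$. Then $[xr]\le5$, the node $r$ is plain, and no base is joined to $r$. So some base $v$ is joined to $S'$, and $v\perp abx$. Equation \eqref{vx} gives $w_{xr}^2=4\s\s_{S'+v}(r)>2.67>\f^2$, a contradiction. Hence $[xr]=3$, and \eqref{vx} at $E+e$ becomes
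\begin{equation}\label{xr}
1+\hat x_e\hat r_e=4\s\s'+\s\hat r_e^2+\s'\hat x_e^2 .
\end{equation}
Also $\s\le\rho_L(x)=1/(4\s')$. No base is joined to both $x$ and $r$, so there are only two ways to have $\hat x_e\hat r_e>0$.

In the first, $e\sim S$ and $e\sim r$. Then $m=4$, $r$ is plain, and $\hat r_e=\sqrt2$. As $\s<0.763$, either $x$ has type $(4;3,3)$ and $\hat x_e=1+\sqrt2$, or $x$ has one edge to $S$, of weight $\omega$ and label $5,6,7$ or $8$, and $\hat x_e=\sqrt2\omega$ or $\omega$. Solving \eqref{xr} gives, respectively,
\[\s'=0.347,\qquad \s'=\frac{3-\omega}{4(\omega-1)},\qquad \s'=\frac{3-\omega^2+\sqrt2\omega}{3\omega^2-4}.\]
All these values lie between $0.33$ and $0.70$, contrary to Lemma \ref{val}(1).

In the second, $e\sim x$ and, say, $e\sim p$. Then $[ex]=3$ and $r\not\sim p$, so $r$ has type $(4;5,2)$ or $(5;4,2)$. Now \eqref{xr} gives $\s=0.693$ or $0.459$, contrary to Lemma \ref{val}(2).

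We may thus assume $\hat r_u=\hat x_v=0$, so that
\[1=\s'(4\s+\hat x_u^2)=\s(4\s'+\hat r_v^2).\]
By Lemma \ref{val}(4), $u\not\sim S$ and $v\not\sim S'$. So $\hat x_u=x_u$ and $\hat r_v=r_v$ are non-zero weights. They are at most $\sqrt2$. Equality in either would force $\s=\s'=0.309$ and $[xu]=4$, and some $c'rxu$ would be non-elliptic. So both weights are $1$, and $\s=\s'=0.390$. This is impossible too.
\end{proof}

By Lemma \ref{s1}, $y$ is not dotted to $a$ or $b$. So \emph{both bad neighbours of a split edge form triangles with it}, and $x,y$ play symmetric roles. Each of them covers a cell containing $b$. Hence two such cells with three common nodes are covered by different nodes. In the polygon defined by these three nodes, $x$ and $y$ are adjacent sides. So $xy$ is not dotted.

\begin{lemma}\label{s2}
The node $x$ does not cover all six cells containing $v$.
\end{lemma}
\begin{proof}
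Otherwise Lemma \ref{E} applies. Since $v$ is orthogonal to both triangles, $u$ is joined to both.

In case (1) of that lemma, $x$ and $r$ have the same projection to $E^\perp$, so $\hat x_u=\hat r_u$. If $u\sim S$, then $\hat x_u\ge2.414$ and $\hat r_u\le\sqrt2$. If $u\sim S'$, then $x_u=1.707$, which is not a weight. So $u$ is joined to $x$ and $r$ with the same label $k\le5$, and $y$ covers the cells containing $r$ and $u$.

Each subdiagram $cxrc'$ of type $F_4$ has the neighbours $\bar c,\bar c',u$, so it is orthogonal to $y$. Hence $m=m'=8$, and we may assume $x\sim a$, $y\sim b$, $r\sim p$, $y\sim q$. The equality of the projections gives $y_b=y_q$. Both are $1$, because $byq$ is elliptic. Equation \eqref{vx} at $E+v$ now gives $\cosh^2h(y,v)=1.457$. But $\cosh^2d=1.354$, $1.707$, $1.926$ for $k=3,4,5$. So $k\ge4$ and $y\sim u$, and then $bqyur$ is not elliptic.

In case (2) with $x\sim L$ plain, (P1) gives $u\not\sim S$. So $x_u=2(x|u)_L>0$. Each $H_4$ formed by an edge of $L$ of label $5$, by $x$, and by $c\sim x$ has three neighbours other than $y$. It follows that $L=[4,5]$, that $m=10$, and that in the two triangles $y$ is joined only to the node $b\not\sim x$ and the leaf $s$ on the edge of label $4$. Then $x_u>2.28$, and $w_{xy}=0$ gives $y_s=2.18\,y_b$. Thus $x\dd u$ and $y\dd s$, and the cells containing $s,u$ are not covered.

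In case (2) with the triangles exchanged, (P2) gives $m=4$ and $u\sim x$, with $[ax]=5$ and $r\sim a$, say. The diagrams $xarp$ and $xarq$ of type $H_4$ have three neighbours other than $y$. So $y$ is joined to $abx$ but not to $L$, contrary to Lemma \ref{E}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
By Lemma \ref{s2}, neither $x$ nor $y$ is dotted to a base. By Theorem \ref{FT} we may therefore assume $x\dd r$ for some node $r$ of $L$. Then $y$ covers all cells containing $r$. No multiple edge of $L$ contains $r$, for it would be split and would have the dotted neighbour $x$. So $S'=pq$ is multiple, as in our notation.

\emph{Case 1: $pqy$ is elliptic.} By Lemma \ref{s2}, for each base $e$ there is a $c$ such that $pqyec$ is not elliptic.

Suppose $y\not\sim S'$. Then $e\sim y$ and, say, $e\sim p$. If $r\not\sim S$, then $y\sim r$. Hence $r\not\sim p$ and $[rq]\ge4$, and $cyerq$ is non-elliptic for $c\sim y$. If $r\sim c$, then $y\not\sim c$ to avoid a cycle. So $[y\bar c]\ge5$ and $\bar cyepr$ is non-elliptic. Both conclusions are false.

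Suppose $y\sim p$ and $y$ is plain over $S$. For $c\sim y$, some base $e$ is an end of the segment $pqyc$. Since $pqye\bar c$ is not elliptic, both $y$ and $e$ are joined to $\bar c$. In the same way the other base is joined to $c$. One of the bases is joined to $L$, and (P1) gives a cycle through it, $S$, $y$, $p$ and $r$.

Suppose $y\sim p$ and $[yb]\ge4$. Then $y\not\sim r,u,v$ and $[pr]\le3$, so $\rho_L(y)<0.81$. Since $aby$ is joined to $uv$, some base $u$ is joined to $S$, and so $S\perp L$. By \eqref{sr} and Lemma \ref{val}(4), $u\sim L$. By (P1), $m=4$ and $b,y,p,r,u$ is a path. Hence $[yb]=4$, $u\sim a$ and $y\sim a$, and $a,y,p,r,u$ is a cycle.

\emph{Case 2: $y$ is a bad neighbour of $S'$.} The face $F(S')$ has the missing pair $uv$, so it is a prism with missing triple $abx$. Thus $S'$ is split, and the situation is symmetric under $(S,x)\leftrightarrow(S',r)$. All the sets $cc'eyr$ and $cc'eyx$ are elliptic.

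The node $y$ is plain over $S$ and $S'$. Indeed, suppose $[yb]\ge4$. Then $y$ is plain over $S'$ and is joined to no base. As $pqy$ is joined to $uv$, we may assume $v\sim p$, and then $y\sim p,q$. Now $bypvr$ is elliptic only if $r\not\sim p$. But then $[rq]\ge4$, and $byqr$ is not elliptic.

It follows that $r\not\sim S$ and $x\not\sim S'$, since otherwise there is a cycle through $y$. Also $x\not\sim y$. Otherwise $m\ge7$, so $y$ is joined to a base and has valency four in some $cc'eyx$. Likewise $r\not\sim y$.

Suppose a base $u$ is joined to $a$. Then $y\sim a,b$, $y\not\sim u$ and $x_a\le1$. The base $v$ is joined to exactly one of $y$ and $S'$. Hence $v\perp abx$ and $x_b\le\sqrt2$, and $x$ is plain if $v\sim y$. By \eqref{sr}, $\s_{S'+v}(y)=\rho_{abx}(y)$. The right side is $2.414$ or $\f$ if $x$ is plain, and $5.045$, $1.124$ or $0.915$ otherwise. For $v\sim S'$ this contradicts Lemma \ref{val}(4). For $v\sim y$ it gives $\s_{S'}(y)=2.164$ or $1.368$, a number in $K$, contrary to Lemma \ref{val}(1).

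By symmetry, no base is joined to $E$. Put $\mu=(y|y)_S$, $\mu'=(y|y)_{S'}$, $Y=\s_E(y)=\mu+\mu'-1$ and $\s=\s_S(x)$. Each of $x,r,y$ is joined to a base, and the edges from $y$ to bases are simple.

Suppose $y$ is joined to just one base. Then $\sinh^2d=1/(4Y)$, so $\s\ge Y>\s_S(y)$. Since $x_c\le1$ whenever $c\sim y$, we may assume that $y\not\sim b$, that $m\ge7$, and that $x_a=1\le x_b$ or $x_b\ge\sqrt2$. We have
\[0.328\le\s_{S'}(y)\le\rho_{abx}(y)=1/(4\s_{bx}(a)).\]
The last number is below $0.25$ unless $(x_a,x_b)=(0,\sqrt2)$, when it is at most $0.401$. So $m'=7$, and by symmetry $m=7$. Then $\s=Y=1.656$, and the point of $x$ is an endpoint of $F(E)$. By \eqref{vx}, $(x|y)_S^2$ is $Y^2=2.742$ or $Y(Y+\frac14)=3.156$. In fact it is $2.863$.

So $y$ is joined to both bases, and its point is the midpoint of $F(E)$. To avoid cycles, $x$ and $y$ have no common neighbour in $S$, say $y\sim a$ and $x\sim b$. Ellipticity gives $x_u,x_v\le1$ and $x_b\le\sqrt2$. We have
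\[\s=x_b^2\mu-1,\qquad (x|y)_S^2=x_b^2(\mu^2-\mu/4).\]
If $x$ is joined to both bases, then $\s=Y=(x|y)_S$. This forces $x_b=\sqrt2$ and $\mu=1.390$, contrary to Lemma \ref{val}(1). So $x$ is joined to one base, and \eqref{vx} and \eqref{dist} give $Y/2=(x|y)_S>\mu-\frac12$. Symmetrically $Y/2>\mu'-\frac12$. Adding these inequalities gives $Y>Y$.
\end{proof}

\begin{corollary}\label{nogood}
A heavy edge without good neighbours has three bad neighbours.
\end{corollary}
\begin{proof}
All missing faces of $F(S)$ are then Lann\'er diagrams, so with two bad neighbours $S$ would be split. Suppose $x$ is the only one. Then $U+c+x$ is elliptic for each triple $U$ defining a vertex of $F(S)$. If $F(S)$ is a cube, $x$ is joined to all three dotted edges, and so has valency four in one of these sets. Otherwise $F(S)$ has a missing triple. A multiple edge in this triple is split, with triangle $abx$.
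\end{proof}

\section{Heavy edges with three bad neighbours}

Three configurations will appear. Unspecified edges are simple.
\begin{itemize}
\item[(I)] An edge $ab$ of label $10$ is orthogonal to $T_1$. Among these six nodes, $x$ is joined to $3,4,a$. The last two nodes are caps of $123xa$ and $124xa$.
\item[(II)] An edge $ab$ of label $10$ is orthogonal to $T_2$. Among these six nodes, $x$ is joined to $2,a$, and $z$ is joined to $a$ and dotted to $4$. Moreover $x\not\sim z$. The last node is a cap of $12xaz$.
\item[(III)] The path $p,v,u,a,b$ has labels $3,4,3,5$. The other edges are $[pq]=[pr]=5$, $[bx]=[by]=4$ and $r\dd x\dd y\dd q$.
\end{itemize}
We also meet the path $[4,5,3,4,3,5,4]$ with its ends dotted, which we call $\Theta$. It closes up with eight nodes, and is the diagram of one of the polytopes of \cite{Tu}.

\begin{lemma}\label{seven}
If $\Sigma$ contains the subdiagram $pqrvuab$ of {\rm(III)}, then $\Sigma$ is {\rm(III)}, with uniquely determined weights.
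\end{lemma}
\begin{proof}
The other nodes $x,y$ are dotted and orthogonal to the diagram $pvua$ of type $F_4$. The polygon $F(qpv)$ has its sides among $a,b,x,y$. It is not a quadrilateral, since $x\dd y$ while $a,b$ are adjacent. So exactly one of $x,y$, say $x$, is orthogonal to $q$, and $abx$ is a triangle. Now $\rho_{abx}(u)=\s_{qpv}(u)=0.809$ gives $[bx]=4$. Since $abx$ is joined to $pqr$, we have $x\sim r$. The same argument then applies to $r$ and $y$. Finally, $qpvuab$ and $rpvuab$ are bases of $\mathbb R^{5,1}$, so $x$ and $y$ are determined.
\end{proof}

\begin{proposition}\label{three}
If some heavy edge has three bad neighbours, then $\Sigma$ is {\rm(I)}, {\rm(II)} or {\rm(III)}.
\end{proposition}

Choose such an edge $S$ with $m$ as large as possible. By Corollary \ref{nogood}, all heavy edges have label at most $\max(m,5)$, so Lemma \ref{val}(3) applies. The nodes are those of $S$, those of a Lann\'er diagram $T\perp S$ of order four, and $x,y,z$. Each of the last three satisfies $\s_S=\rho_T>0$, so it is joined to both $S$ and $T$. We say that $x$ covers $t\in T$ \emph{at $c$} if $T-t+c+x$ is elliptic. For each $t$ and $c$, exactly one of $x,y,z$ does so.

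\subsection{Pendants}
A \emph{pendant at $t$} is a node joined to $T$ only at $t$.

\begin{lemma}\label{pend}
If $T-t=H_3$, there is a pendant at $t$. Unless $\Sigma$ is {\rm(III)}, every pendant at $t$ is dotted to $t$.
\end{lemma}
\begin{proof}
A side of the polygon $F(T-t)$ other than $a,b$ is a pendant at $t$ or extends $T-t$ to $H_4$. In the second case its two adjacent sides are dotted and orthogonal to this $H_4$. One of them lies outside $S$ and is a pendant.

Let $z$ be a pendant with finite label $l=[zt]$. Then $\s_S(z)=\kappa z_t^2<1.24$, where $\kappa=0.2595$, $0.3090$, $0.1827$, $0.1545$ for $T_1,\dots,T_4$, and $\kappa<0.063$ for the cycles. If $l\ge6$, then $l\le m$, and $(m,\s_S(z))$ is $(6,1)$, $(7,0.328)$, $(8,0.707)$ or $(9,1.137)$. These require $\kappa$ to lie in $[0.10,0.11]$, $[0.20,0.24]$ or $[0.32,0.38]$. So $l\le5$, and Lemma \ref{val} leaves only $\s_S(z)=0.309$. We may assume $m=4$, $[za]=5$, $z\not\sim b$, $t=4$, and $(T,l)=(T_4,4)$ or $(T_2,3)$.

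Let $T=T_4$, and let $y$ be a pendant at $3$. Then $y\dd3$, since otherwise \eqref{sr} gives $w_{yz}<0$. By the choice of $S$, the heavy edge $az$ has only the bad neighbours $b$ and $4$. Its prism has the missing faces $y3$ and $12x$. The set $12xza$ is not Lann\'er, since $4$ is dotted to none of $3,b,y$. So $az$ is split, a contradiction.

Let $T=T_2$. The diagram $z432$ of type $F_4$ is orthogonal to $b$ and to a node $x\dd b$, which must be a pendant at $1$. The equations \eqref{sr}, with $w_{xz}=0$, give
\[x_a=1.144\,x_1-\sqrt{2+0.309\,x_1^2}.\]
For $x_1=\sqrt2$ we get $x_a=0$ and the closed diagram $\Theta$. For the other values $x_1<2$, the number $x_a$ is non-zero and less than $1$. So $x\dd1$ and $x\sim a$.

Now $y$ covers $2$ at $a$, and $y$ is an end of $14az$. Hence $y\not\sim a,z$ and $y_3\le1$. Also $y\not\sim4$, since otherwise $34yz$ is parabolic. The polygon $F(xz4)$ can only have the sides $2,3,y$, so $y_2<2$. Eliminating $y_b$ from \eqref{sr} gives
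\[0.5\,y_1^2+0.618\,y_1y_2+0.382\,y_2^2=1+y_3(0.163\,y_3+0.382\,y_1+0.472\,y_2).\]
If $y_3=1$, then $z43y$ is an $F_4$ with neighbours $a,b,2$. So $y_1=0$ and $y_2=2.47$, which is too large. If $y_3=0$, then $(y_1,y_2)=(\sqrt2,0)$ or $(0,\f)$. The first gives $\Theta$ again. In the second case Lemma \ref{seven} applies to $1y234za$.
\end{proof}

For the rest of the section, $\Sigma$ is not (III). The cycle $Z_{55}$ is impossible, since it needs four pendants.

\subsection{The diagrams $T_1,T_3,T_4,Z_{53},Z_{54}$}
Here two nodes $y,z$ are dotted pendants, and $x$ covers the two remaining nodes of $T$ at both $a$ and $b$. Except for $T_3$, we have $y\dd3$ and $z\dd4$. Since $x\sim S$, all labels from $x$ to $S+T$ are at most $5$. Up to symmetry, ellipticity leaves the following neighbours of $x$ in $T$. The values $\rho_T(x)\in K$ are in parentheses, in order of increasing labels.
\[\begin{array}{c|l}
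T_1&2\ (2.038,\ 4.076);\quad 1,2\ (8.472,\dots);\quad 2,4\ (4.495);\quad 3,4\ (\f)\\
T_3&2\ (0.661)\\
T_4&1\ (0.809,\ \f,\ 2.118);\quad 2\ (\f);\quad 1,2\ (5.045,\dots);\quad 1,3\ (2.273)\\
Z_{53}&2\ (0.3284);\quad 1,2\ (\f)\\
Z_{54}&2\ (0.113);\quad 1,2\ (0.755)
\end{array}\]
A multiple edge from $x$ to $S$ is compatible only with the entries $2.038$, $8.472$, $0.809$ and, if its label is $4$, with those of $Z_{53}$. Lemma \ref{val}(3) excludes all of these except $8.472$. Solving $\s_S(x)=8.472$ for the labels $(4,2)$, $(5,2)$, $(4,3)$, $(5,3)$, $(4,4)$, $(5,4)$, $(5,5)$ gives
\[m=13.55,\ 11.81,\ 7.95,\ 7.32,\ 6.78,\ 6.31,\ 5.91,\]
and none is an integer. So $x$ is plain. Hence $\s_S(x)=\f$ and $m\in\{5,10\}$. Say $x\sim a$.

Put $\s=\s_S(z)$. Then $\s=\f$, or $\s>1.89$, or $m=5$ and $\s\in\{0.447,0.894\}$. Let $\theta\le18^\circ$ be the angle between the projections of $x$ and $z$ to the span of $S$. Equation \eqref{vx} at $V=123ab$ reads
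\begin{equation}\label{xz}
\tfrac12w_{xz}+\f\sqrt{1+\s}\,\cos\theta=\sqrt{\s\,\s_V(x)} .
\end{equation}
Four entries remain.

If $T=T_4$ and $x\sim2$, then $12xa$ is an $H_4$ with neighbours $3,4,b$. So $z\not\sim x,a$ and $\theta=18^\circ$. With $\s_V(x)=\f^3$ we get $\s=1.268$, which is impossible.

If $T=T_4$ and $[x1]=4$, then $z$ is an end of $13xc$ for each $c\sim x$. So $z\not\sim x$ and $z_c\le1$, whence $\s\ge\f$. But $\s_V(x)=5.545$ gives $\s<0.9$.

If $T=Z_{53}$, then $z$ is an end of $23xc$ for each $c\sim x$, and $\s_V(x)=10.436$. If $w_{xz}=0$, we get $\s<0.34$. Otherwise $w_{xz}=1$ and $m=10$, so $\s\ge\f$ and the right side of \eqref{xz} is too large.

If $T=T_1$, then $123x$ is an $H_4$ with neighbours $4,y,a$. So $x\not\sim b$ and $m=10$. The nodes outside the Lann\'er diagram $123xa$ are $4,b,y,z$. Since $4$ is not dotted to $b$ or $y$, the node $z$ is a cap. Symmetrically $y$ is a cap of $124xa$. This is (I).

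\subsection{The diagram $T_2$}
Let $z\dd4$ be a pendant. The nodes $x,y$ cover $1,2,3$ at both $a$ and $b$. If a node covers two of $1,2,3$, its set of neighbours in $T$ is $14$, $24$, $1$, $12$ or $2$.

If $x$ has the neighbours $14$ or $24$, then $12x4$ is an $H_4$ with neighbours $3$, $z$ and some $c\sim x$. So $y$ is a pendant at $3$, and $1$ is not covered at $c$. A single simple edge to $1$ is also impossible, as it gives $\rho_T=0.809$. Thus a node covering $3$ and one of $1,2$ is a simple pendant at $2$.

Suppose there is no such pendant. Then, say, $x$ covers $1,2$ and $y$ covers $3$, at both $a$ and $b$. This makes $x$ plain and $\rho_T(x)\in K$. The neighbours $12$ give $\rho_T>5$, so $x$ is a pendant at $1$ with label $4$, and $\s_S(x)=\f$. For each $c\sim x$, the node $y$ is an end of $14xc$. So $y\not\sim x$ and $y_c\le1$. At $V=124ab$ we obtain
\[(x|y)_V^2=3.065\,\s_V(y).\]
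If $y\sim12$, then $y$ is plain and $y\not\sim4$, and the left side is too large. It exceeds $11$ against $7.2$ for $M=10$, and $35$ against $30.5$ for $M=20$. If $y\not\sim12$, then $\s_V(y)=\s_S(y)+y_4^2/4$. We get $y_4^2=2.472$ or $1.618$ when $\s_S(y)=\f$, and $y_4^2<0$ otherwise. None is the square of a weight.

So let $x$ be a simple pendant at $2$. There is only one, since two would have negative mutual weight by \eqref{sr}. If $xc$ were multiple or dotted, $y$ would have to cover both $1$ and $3$ at $c$. Hence $x$ is plain, with $\s_S(x)=\f$. Say $x\sim a$. Equation \eqref{xz} holds with $\s_V(x)=\f^3$.

Suppose $z\sim x$. For each $c\sim x$, the diagram $12xc$ of type $H_4$ has the neighbours $3,\bar c,z$, so it is orthogonal to $y$. Thus $m=10$, and $\s=\f$ or $\s\ge\f^3$. Then \eqref{xz} gives $w_{xz}<0.26$ or $w_{xz}>1.06$. So $xz$ is not simple, and the second end of $32xa$ is $y$. Hence $y_3\le\sqrt2$. At $123ab$, equation \eqref{vx} gives
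\[(2.4899\,y_b+1.3090\,y_3)^2=\f^3(\f^2y_b^2+0.9045\,y_3^2-1).\]
For $y_3=0,1,\sqrt2$ we get $y_b=0.931$, $1.603$, $1.885$. None of these is a weight.

So $z\not\sim x$, and \eqref{xz} gives $1.26<\s\le\f$. Hence $\s=\f$ and $\theta=0$, so $z$ is attached to $S$ exactly as $x$ is. The nodes outside the Lann\'er diagram $12xaz$ are $3,4,b,y$, so $y$ is a cap. If $m=5$, then $12xb$ is an $H_4$ with four neighbours $3,a,y,z$. Thus $m=10$, and this is (II).

\subsection{The diagrams $Z_{43},Z_{44}$}
Some node covers two nodes of $T$. In $Z_{44}$, such a node creates a parabolic subdiagram unless it has simple edges exactly to the two nodes of an edge of label $4$. Then $\rho_T=0.892$, contrary to Lemma \ref{val}.

In $Z_{43}$, suppose $x$ covers $4$ and another node. A single edge to $3$ or $4$ gives a parabolic subdiagram or $\rho_T=0.261$ or $0.684$. The only other possibility is $[x1]=3$ and $[x4]\in\{4,5\}$. Then $x$ covers just $1$ and $4$. Since $x123$ is an $F_4$, it covers $4$ at no node $c\sim x$. An end of this $F_4$ outside $S$ is a pendant at $4$ and covers nothing else. So the third node covers $2$ and $3$ at both $a$ and $b$. By symmetry, we have just seen that this cannot happen.

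Hence $x$ covers $1,2$, while $y$ covers $3$ and $z$ covers $4$, all at both $a$ and $b$. The edges $y3$ and $z4$ are multiple or dotted. The node $x$ has simple edges exactly to $1,2$, so $\s_S(x)=1+\sqrt2$. Its labels to $S$ are at most $4$, so it has type $(8;4,2)$ or $(4;4,4)$. If $[xc]=4$, then $z$ is an end of $cx23$ and $y$ is an end of $cx14$, so $y,z\not\sim c,x$. Thus $m=8$ and, say, $x\sim a$ and $y\sim b$.

Now $w_{xy}=0$ gives $y_3+y_4=1.848\,y_b$, where $y_4\le1$. If $y_4=1$, then $214yb$ is $B_5$, so $y_b=1$ and $y_3=0.848$. If $y_4=0$, then $\s_S(y)=\rho_T(y)$ gives $y_b^2=1.227$. Both are impossible. This proves Proposition \ref{three}. \qed

\section{Heavy edges with at most two bad neighbours}

\begin{proposition}\label{exists}
If $\Sigma$ contains a triangle, some heavy edge has three bad neighbours.
\end{proposition}

Throughout this section we assume the contrary. By Corollary \ref{nogood}, all heavy edges have label $4$ or $5$. Also $\Sigma$ is not (III), where $bx$ has three bad neighbours.

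Fix a triangle $abx$ on the heavy edge $S$. If $S$ lies in a Lann\'er diagram $L$ of order five, choose $L$ with as few nodes as possible on the side of $x$, and call these nodes \emph{near}. There are at most three, and $x$ covers no node of $L-S$. \emph{No near node $n$ forms a block with $L$.} Otherwise $x$ lies beyond some $L+n-j$ with $j\in L$. Since $x\dd j$, this diagram contains $S$, and it has fewer near nodes.

\begin{lemma}\label{five}
Such a diagram $L$ is a path, and no near node covers all of $L-S$.
\end{lemma}
\begin{proof}
Some near node covers two nodes of $L-S$. If $L$ is the cycle, this node has at most one edge to $L$, a simple edge to the node outside $F_4$. If $L$ is branched, it is a pendant at a short leaf, with label at most $5$. In both cases we get a block or a parabolic subdiagram. So $L$ is a path.

Suppose a near node $n$ covers $L-S$. Excluding blocks and parabolic subdiagrams again, we find that $L$ is a path $1,2,3,a,b$ with $[12]=5$, and $n$ is a simple pendant at $1$ or, if $m=4$, at $2$. So $123n$ is $T_1$ or $T_4$.

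The near node $z$ covering $b$ is a pendant at $b$, and it does not cover $3$. If $zb$ is not dotted, then $(m,[zb])$ is $(4,5)$, $(5,4)$ or $(5,5)$. Formula \eqref{sides} gives $w_{nz}=0.105$ or $0.225$ in the first case, and $0.040$ and $0.326$ in the others. So $z\dd b$, the near nodes are $n,z,x$, and $x$ covers $a$. Let $t$ be the node on the other side.

A multiple edge $xb$ would have the bad neighbours $a,z,t$. So $x_b\le1$ and $x\sim a$. If $x\sim3$, then $xa$ is multiple, with bad neighbours $3,b,t$. Hence $123xa$ is Lann\'er. Since $b$ is not dotted to $n$ or $t$, the node $z$ is a cap of it, and $z\dd n$. Therefore $x$ is an end of $12nb$. If $x\sim n$, then $12nx$ is an $H_4$ with four neighbours $3,a,z,t$.

So $bx\perp123n$, and $\s_{bx}(a)=\rho_{123n}(a)\in\{0.2595,0.1545\}$. The left side is at least $0.309$ unless $m=4$, $[ax]=5$ and $x\not\sim b$, when it is $0.1545$. Thus $n\sim2$, and $n23ax$ is Lann\'er. But $1$ is dotted to none of $b,z,t$, so this diagram has an empty side.
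\end{proof}

\begin{lemma}\label{one}
Every heavy edge has exactly one bad neighbour.
\end{lemma}
\begin{proof}
Suppose $F(S)$ is a prism. By Lemmas \ref{lift} and \ref{five}, its missing triple is a triangle $L$, and we use the notation of Section 4. By Proposition \ref{split}, $uv$ is not dotted. So we may assume $u\sim a$, and $S\perp L$ by (P2).

Suppose $abuv$ is Lann\'er. It is joined to each multiple edge of $L$, since otherwise that edge defines a tetrahedron. So $v$ is joined to each of them, $v\not\sim S$, and $\s_{S+u}(v)$ is $0.809$, $1.368$, $0.309$ for $(m,[uv])=(5,4)$, $(5,5)$, $(4,5)$. If $u\perp L$, this number equals $\rho_L(v)$. Lemma \ref{fit}(1) then leaves only the diagram of Lemma \ref{seven}, which is excluded.

If $u\sim L$, then $m=4$ and $L$ is the cycle $(3,3,m')$. From $[uv]=5$ we get $\cosh^2d=2.618$ or $4.736$, for $m'=4$ or $5$. But $\cosh^2h(r,v)=3.061$ or $4.832$, which is larger.

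By Lemma \ref{lift}(3), therefore, $uv$ is a heavy edge in a triangle $cuv$. Its label is at most $5$, so $u$ and $v$ are both joined to $a$. This triangle is joined to $L$, so $m=4$ and, say, $u\sim r$. We have $\cosh d=1+w_{uv}>2.4$, whereas $\cosh^2h(r,u)<1.71$. So $v\sim r$ as well. Then $F(uv)$ is a prism with facets $b,p,q,x,y$. By what has just been proved, its bases are good neighbours of $uv$, so they are $x,y$. But $bpq$ is not a triangle.
\end{proof}

Consequently each heavy edge lies in exactly one triangle, and its nodes carry no dotted edges. Two heavy edges with a common node lie in the same triangle.

\begin{lemma}\label{cube}
For every heavy edge $S$, the face $F(S)$ is a cube.
\end{lemma}
\begin{proof}
We first show that $S$ lies in no Lann\'er diagram of order five. Otherwise take $L$ as above, a path $1,2,3,4,5$ with $[12]=5$ and $[45]=k$. Near nodes carry dotted edges, so they lie on no heavy edge. In particular $x$ is plain and joined to both nodes of $S$. If $k=4$ and $S=45$, the near pendant at $5$ is a second bad neighbour of $S$. So we may assume $S=12$.

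By Lemma \ref{five}, the near pendant at $5$ does not cover $3$. Hence it is dotted to $5$, and a third near node $n$ covers $3$ and $4$. No near node is a pendant at $1$, so $k\ne5$. The node $n$ has exactly one edge to $L$, going to $3$ or $4$. We get a block or a parabolic subdiagram unless $k=3$ and $[n4]=5$. In that case $1234n=[5,3,3,5]$ is an equally valid choice of $L$, and we have just excluded it.

Now suppose $F(S)$ is a twice truncated tetrahedron. A missing triple is a triangle, and so contains a heavy edge $S'\perp S$. Two facets of $F(S)$ are bad neighbours of $S+S'$. If one were a good neighbour of both $S$ and $S'$, it would form with them a Lann\'er diagram of order five. So $S'$ has two bad neighbours, contrary to Lemma \ref{one}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
The cube $F(S)$ has three missing pairs. If all are dotted, then $x$ is an end of every segment $U+c$, where $U$ defines a vertex of the cube. So $P$ is the product of a triangle and a cube, contrary to Theorem \ref{Al}. Let $gy$ be a pair that is not dotted, with $g\sim a$.

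Call $S$ \emph{central} if it has good neighbours in two different pairs. These form an $F_4$ with $S$. The third pair is then dotted and orthogonal to this $F_4$. It must be joined to the remaining node of each of the first two pairs, so these remaining nodes are not neighbours of $S$.

\emph{Case 1: $S$ is not central.} The other pairs $uu'$ and $vv'$ are dotted and orthogonal to $S$. We may assume that $u$ and $v$ are joined to $gy$.

Suppose $gy$ lies in a triangle with a node of $S$. Then $g,y\sim a$, and $a$ is the bad neighbour of $gy$. The cube $F(gy)$ has the pairs $uu'$, $vv'$, $bx$, and $gy$ is central. So $b\dd x$, which is false. Hence $abgy$ is Lann\'er.

If $gy$ is not multiple, then $g$ and $y$ are both good neighbours of $S$. A set consisting of $c,g,y$ and one node from each dotted pair then has no multiple edge, except possibly an isolated one. All these sets are elliptic, and $\Sigma-x$ closes up. So $[gy]\in\{4,5\}$, and $a$ is a good neighbour of $gy$.

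Suppose $gy$ is heavy. Its cube has the pair $ab$, and its good neighbours occupy at most two pairs. So one of $u,v$, say $u$, is bad for it, and the other is good. Then $gy$ is central, with third pair $xu'$. Hence $x\dd u'$ and $x\not\sim a$. So $xb$ is a heavy edge at a node carrying a dotted edge, which is impossible.

Thus $gy$ is not heavy, and $a,u,v$ are good neighbours of it. If $[gy]=4$, two of them form a parabolic diagram with $gy$. So $[gy]=5$, and $agyu$ and $agyv$ are non-elliptic. Therefore $x$ is an end of $U+a$ whenever $U$ contains $u$ or $v$. So $x$ carries no dotted edge, and \eqref{count} gives $\ell=4$. But every heavy edge other than $S$ contains $x$, so $\ell\le2$.

\emph{Case 2: $S$ is central.} Write the pairs as $gy$, $g'z$, $uv$, with $g'\sim b$, $u\dd v$ and $y\sim u$. Since $y\not\sim S$, the diagram $bagy$ is $[4,3,5]$. Likewise $g'z$ is dotted or has label $5$. An edge of label $5$ is not central, so by Case 1 it is not heavy. Thus a heavy edge is $S$, or $yz$, or contains $x$.

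Suppose $g'\dd z$. Then $yz$ is not heavy. Since $agyu$ is not elliptic, $x$ is an end of $U+a$ whenever $u\in U$. So $x$ can be dotted only to $v$. If it is, then \eqref{count} gives $\ell=2$, while $S$ is the only heavy edge. If it is not, then \eqref{count} gives $\ell=4$, while there are at most two triangles.

So $[g'z]=5$. By Theorem \ref{FT}, $x$ carries a dotted edge, and hence $\ell\le2$. The facet $x$ has the missing pair $ab$, so it is not a simplex, and $x$ carries at most two dotted edges. By \eqref{count} it carries exactly two, and neither goes to $u$ or $v$. Then the facet $x$ is a simple $4$-polytope with six facets and two missing pairs $ab$ and $uv$. There is no such polytope.
\end{proof}

\section{Diagrams without triangles}

\begin{proposition}\label{stack}
If $\Sigma$ has no triangle, then $P$ is combinatorially a simplex with three vertices successively truncated.
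\end{proposition}
\begin{proof}
Suppose some node carries three dotted edges. Its facet is a simplex, so $P$ arises by truncating a vertex of a simple $5$-polytope $R$ with eight facets. The missing faces of $R$ have orders $2$, $4$ or $5$. They are the unions of $k$ consecutive groups in its standard Gale diagram, a $(2k+1)$-gon with multiplicities of sum $8$ \cite{Gr,Tu}. So the multiplicities are $(1,1,1,1,4)$ or $(2,2,4)$. The first is a twice truncated simplex, as required. The second gives:
\begin{itemize}
\item[(A)] $P$ is the product of a tetrahedron and a square, with one vertex truncated.
\end{itemize}

Otherwise, by \eqref{count}, the dotted graph is a $5$-cycle, two paths with four edges in all, or a $3$-cycle and an edge. None of these can join the two sides of a Lann\'er diagram of order five. The facet of a node of dotted valency two is a product of two simplices, with at most one missing pair. This excludes two paths of length two. It also excludes the $3$-cycle, whose three nodes would be ends of one segment. In the remaining two cases these facets give the following descriptions.
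\begin{itemize}
\item[(B)] Five nodes form a dotted cycle and fit a Lann\'er diagram $T$ of order four. The polytope is the product of a tetrahedron and a pentagon.
\item[(C)] We have $y\dd v\dd v'\dd u$ and $x\dd x'$. The other three nodes form a set $N$ such that $T=N+u$ and $N+y$ are Lann\'er. For $t\in N$, the polygon $F(T-t)$ has the consecutive sides $x,v,x',y$. The sets $N+v+x$ and $N+v+x'$ are elliptic.
\end{itemize}

In each case we have a Lann\'er diagram $T$ of order four. Let $90^\circ-\delta(x,y)$ be the angle between the projections of $x,y$ to the Euclidean plane $T^\perp$, so that
\[\sin\delta(x,y)=\frac{(x|y)_T-w_{xy}/2}{\sqrt{(1+\rho_T(x))(1+\rho_T(y))}}.\]
Draw a polygon $F(T-t)$ in the Klein model centred at the projection of $t$. The projections to $T^\perp$ are then its Euclidean outer normals. Hence \emph{the sum of $\delta$ over pairs of consecutive sides is $0$ for a quadrilateral and $90^\circ$ for a pentagon}.

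Call a node \emph{attached} if it is joined to $T$. An attached node that fits $T$ has one simple edge, to $3$ or $4$ in $T_1,T_4,Z_{53},Z_{43}$, or to $4$ in $T_2$. The only other possibility is simple edges to both $3$ and $4$ in $T_1$. Except in $Z_{43}$, it forms an $H_4$ or $F_4$ with three nodes of $T$.

Call $x,y$ \emph{compatible} if all $T-t+x+y$ are elliptic. If both are attached, they are pendants at $3$ and $4$, they are not joined, and
\[\delta(x,y)=\delta_T=25.87^\circ,\ 20.51^\circ,\ 13.40^\circ,\ 20.70^\circ\quad\text{for }T_1,\ T_4,\ Z_{53},\ Z_{43}.\]
If exactly one is attached, then $\delta\le0$, and for $T\ne Z_{43}$ they are not joined and $\delta=0$. If neither is attached, then $\delta$ is $0$, $-30^\circ$, or at most $-45^\circ$.

In (B), consecutive sides are compatible, so not all five are attached. The sum is then at most $3\delta_T<90^\circ$.

In (A), let $x,y,x',y'$ be the sides of the square. All consecutive pairs are compatible except $x,y$. For that pair exactly one set $T-t+x+y$ is non-elliptic, and it is Lann\'er. By the list of attachments, $T$ is $T_1$, $T_4$ or $Z_{53}$. If both $x,y$ are attached, they are not joined and $0<\delta(x,y)<27^\circ$. The other three terms are then all non-negative or have sum at most $-30^\circ$.

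So, say, only $x$ is attached. It is a pendant, and $[xy]\in\{3,4,5\}$. Then $-\delta(x,y)$ is $26.5^\circ$, $39.1^\circ$, $46.1^\circ$ for $T_1$, it is $27.7^\circ$, $41.15^\circ$, $48.8^\circ$ for $T_4$, and it exceeds $29^\circ$ for $Z_{53}$. The other three terms have sum $2\delta_T$ or at most $\delta_T$. The total is never zero.

In (C), the dotted edges $xx'$ and $vv'$ are joined, so by symmetry we may assume $x\sim v$. The node $y$ covers exactly three nodes of $T$. In the absence of triangles this is impossible for $Z_{43}$ and $Z_{53}$. Hence $x,v$ are not attached, $x'$ is attached, and $\delta(v,x')=0$.

For $T_1$ and $T_4$ we may assume $[y4]\in\{4,5\}$ and $u=3$. Ellipticity of the sets $T-t+x'+y$, $t\in N$, then makes $x'$ a pendant at $3$ and $y$ a pendant at $4$. For $T_2$ it makes $y$ a simple pendant at $1$. In all cases $x'\not\sim y$, and $\delta(x',y)$ is one of
\[34.2^\circ,\ 37.7^\circ\ (T_1),\qquad 27.7^\circ,\ 30.9^\circ\ (T_4),\qquad 37.0^\circ\ (T_2).\]
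But $\delta(x,v)$ is $-30^\circ$ or at most $-45^\circ$, and $\delta(y,x)$ is $0$ or less than $-21^\circ$. Again the total is never zero.
\end{proof}

\section{Validation and Results}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{three}, \ref{exists} and \ref{stack}, either $P$ is a thrice truncated simplex or $\Sigma$ is (I), (II) or (III). A polytope is determined by its Gram matrix. It is compact if its elliptic subdiagrams form the face poset of a convex $5$-polytope \cite{V2}.

We use the following construction. Suppose some vectors have the combinatorics of a simple polytope, except that certain vertices are Lann\'er diagrams. Let $L$ be one of these. The vectors outside $L$ are connected through non-dotted pairs, so they lie on one side. There is a unique unit vector on the other side with prescribed weights to $L$. By \eqref{sides} it is dotted to all of them. If it forms a block with $L$, adding it truncates that vertex.

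\emph{Thrice truncated simplices.} These correspond to trees of four blocks glued along Lann\'er diagrams, with caps at the leaves. The tree is determined by $\Sigma$, and the construction realizes every such tree. Write $A=[5,3,3,3]$ and $B=[5,3,3^{1,1}]$. By Lemma \ref{blocks}, $A$ has three caps, while $B$ and $[5,3,3,5]$ have one each.

The block $X_4$ contains $B$, $B$ and $[5,3,3,5]$, and gives one polytope. In every other tree two of $X_1,X_2,X_3$ are glued together. Each of $X_1,X_2$ contains two copies of $A$, exchanged by a symmetry. The block $X_3$ contains one $A$ and one $B$. The diagram $A$ has no symmetry, and $B$ has one, which does not extend to $X_3$. Counting the choices of two caps up to symmetry gives:
\[\begin{array}{c|cccccc|c}
&\multicolumn{6}{c|}{\text{along }A}&\text{along }B\\
\text{blocks}&X_1X_1&X_1X_2&X_2X_2&X_1X_3&X_2X_3&X_3X_3&X_3X_3\\\hline
\text{number}&6&9&6&3&3&1&6+6
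\end{array}\]
So there are $41$ polytopes of this kind.

\emph{Configuration} (I). Since $\s_S(x)=\rho_T(x)=\f$, the unit vector $x$ exists. The Lann\'er subdiagrams of $T+S+x$ are $T$, $abx$ and two copies of $A$. These two are vertices of the product of a tetrahedron and a triangle, and a symmetry exchanges them. Capping both gives $6$ polytopes.

\emph{Configuration} (II). The equations \eqref{sr} hold exactly when $z_4=\sqrt2\f$. The Lann\'er subdiagrams of $T+S+x+z$ are $z4$, $4123$, $123x$, $xab$, $abz$ and one copy of $A$. The first five are the missing faces of the polytope with Gale diagram $(1,1,3,1,2)$, and the last is one of its vertices. Capping it gives $3$ polytopes.

\emph{Configuration} (III). The proof of Lemma \ref{pend} realizes $\Theta$ in $\mathbb R^{5,1}$. Its Lann\'er subdiagrams are the missing faces for the Gale diagram $(1,2,2,2,1)$, so it defines a compact polytope. Double this polytope along a facet on its dotted edge. The result has diagram (III), and it is unique by Lemma \ref{seven}.

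The four families have different numbers of dotted edges. The total is $41+6+3+1=51$.
\end{proof}

The table compares these families with the combinatorial types and counts in \cite{MZ}.
\[\begin{array}{l|c|c|l}
\text{family}&\text{dotted edges}&\text{number}&\text{types in \cite{MZ}}\\\hline
\text{block }X_4&6&1&P_{312}\ (1)\\
\text{two of }X_1,X_2,X_3&6&40&P_{319}\ (22),\ P_{322}\ (18)\\
\text{(I)}&5&6&P_{302}\ (6)\\
\text{(II)}&4&3&P_{313}\ (3)\\
\text{(III)}&3&1&P_{284}\ (1)
\end{array}\]

\end{document}
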